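\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\betti}[2]{\begin{array}{c|cc} #1&0&1\\ \hline #2\end{array}}

\title[Betti tables via vector bundles on $\PP^1$]{Betti tables for matrix factorizations of $XY(X-Y)(X-\lambda Y)$ via vector bundles on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
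We give a short proof of G\'elinas's classification of the Betti tables of indecomposable graded matrix factorizations of $XY(X-Y)(X-\lambda Y)$, by reading a factorization as a pair of vector bundles on the projective line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The four lines $f=XY(X-Y)(X-\lambda Y)=0$ form the curve singularity of type $T_{44}$, one of the critical cases in the description by Drozd and Greuel \cite{DG} of the curve singularities of tame Cohen--Macaulay type. Dieterich \cite{Diet} studied its maximal Cohen--Macaulay (MCM) modules through a tubular algebra, and Drozd and Tovpyha \cite{DT} computed explicit matrix factorizations. In the graded setting, G\'elinas \cite{G} found all Betti tables of indecomposables, as Pavlov \cite{Pav} had done for plane cubics. We give a self-contained proof of this result (see \ref{first}, \ref{second}).

\begin{thm*}[G\'elinas]
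Over an algebraically closed field of any characteristic, the Betti tables of the indecomposable graded matrix factorizations of $f$ are, up to grade shift, exactly the members of the four exceptional families in Corollary \ref{first} and of the five general families in Corollary \ref{second}. If syzygies are also allowed, two exceptional and three general families remain.
\end{thm*}

As in \cite{G}, we show that the exceptional tables belong to the Auslander--Reiten components of the residue field, and that each of them determines its module. One of the four is misprinted in \cite{G}; see Remark \ref{misprint}.

The proof in \cite{G}, also presented in \cite[Chapter 3]{Gthesis}, uses Orlov's theorem and a tilting object of Buchweitz, Iyama and Yamaura \cite{BIY} to pass to the derived category of the weighted projective line of type $(2,2,2,2)$. It locates the shifted residue fields there by mutations. It then combines the Lenzing--Meltzer classification by tubular mutations \cite{LM} with Crawley-Boevey's version of Kac's theorem \cite{CB} and a list of real roots.

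None of these is needed if one does not pass to the homotopy category. A graded factorization is then just a pair of vector bundles on $\PP^1$ with two maps between them, and its Betti table is the pair of splitting types. Riemann--Roch and Serre duality on $\PP^1$ give an Euler form whose symmetric part is a sum of four squares. One induction shows that each indecomposable is a chain of extensions of a stable object and its syzygy, suitably shifted, and this restricts the tables. Minimizing the dimension of the endomorphism ring shows that all the remaining tables occur. Our only other inputs are Eisenbud's correspondence and the splitting of vector bundles on $\PP^1$.

The individual arguments have well-known models. Our pairs are parabolic bundles with four marked points, that is, vector bundles on the weighted projective line, and in that language the results of Sections \ref{setup} and \ref{indec} are known from \cite{GL,LM,Yok}; they go back to Atiyah \cite{At}. For related links between such bundles and matrix factorizations, in the case of three weights, see \cite{KLM,CDR}. The proof of Theorem \ref{tubes} adapts Gabriel's argument for uniserial categories \cite{Gab}, and that of Proposition \ref{exist} adapts the standard construction of preprojective and preinjective representations of Euclidean quivers, as in \cite{CBlect}. Our contribution is to apply these arguments to the factorizations themselves, where they give the Betti tables directly.

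\section{Background and setup}\label{setup}
Let $k$ be algebraically closed, $\lambda\in k\setminus\{0,1\}$, $S=k[X,Y]$ and $R=S/f$. Let $p_1,\dots,p_4\in\PP^1$ be the zeros of $f$. We write $\hom$ for $\dim_k\Hom$.

A graded matrix factorization is a pair of maps of degree zero
\[
F\xleftarrow{\ \varphi\ }G\xleftarrow{\ \psi\ }F(-4)
\]
between graded free $S$-modules of finite rank, with both composites equal to $f$. These form a category $\MF$, whose morphisms are the pairs of maps of degree zero commuting with $\varphi$ and $\psi$. \emph{We do not identify homotopic morphisms.} The category is Hom-finite and its idempotents split, so it is Krull--Schmidt. The shifts of $(f,1)$ and $(1,f)$ are called \emph{trivial}.

We use Eisenbud's correspondence in the following form \cite[\S 6]{Eis}, \cite[Chapters 7 and 15]{Yos}. The functor $M=\coker\varphi$ identifies the quotient of $\MF$ by the morphisms factoring through sums of trivial objects with the stable category of graded MCM $R$-modules. The indecomposables of the latter thus correspond to the non-trivial indecomposables of $\MF$. For these, $\varphi$ and $\psi$ have no unit entries, the syzygy $\Omega M$ is $\coker\psi$, and the Betti numbers are given by $F=\bigoplus_j S(-j)^{\beta_{0,j}}$ and $G=\bigoplus_j S(-j)^{\beta_{1,j}}$.

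\subsection*{Pairs of vector bundles}
Every vector bundle on $\PP^1$ is a sum of line bundles, so sheafification is an equivalence from graded free $S$-modules to vector bundles. Put $A=\widetilde F$ and $B=\widetilde G(2)$. An object of $\MF$ becomes a pair of bundles $E=(A,B)$ with maps
\[
\varphi\colon B\to A(2),\qquad \psi\colon A\to B(2),\qquad \varphi\psi=f,\quad \psi\varphi=f,
\]
and a morphism becomes a pair $u=(u_A,u_B)$. For a non-trivial indecomposable,
\begin{equation}\label{betti}
A=\bigoplus_j\OO(-j)^{\beta_{0,j}},\qquad B=\bigoplus_j\OO(-j)^{\beta_{1,j+2}}.
\end{equation}
Exchanging the two bundles and the two maps defines an involution $\tau E=(B,A)$. The syzygy corresponds to $\tau E(-2)$.

Let $T=(\OO,\OO(-2))$, with $\varphi=f$ and $\psi=1$. The trivial objects are the twists of $T$ and $\tau T$. Writing $\sHom$ for the sheaf of local morphisms of factorizations, we have
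\begin{equation}\label{rep}
\sHom(T,E)=A,\qquad \sHom(\tau T,E)=B.
\end{equation}
Since $f$ has simple zeros, the Smith normal form of $\varphi$ shows that $E$ is locally a direct sum of copies of $T$ and $\tau T$.

A sequence in $\MF$ is called exact if it is exact on both bundles. By \eqref{rep}, $T$ and $\tau T$ are projective over affine open sets, so short exact sequences split locally. Extensions are therefore classified by the cocycles comparing local splittings:
\begin{equation}\label{ext}
\Ext^1(E,E')=H^1(\PP^1,\sHom(E,E')).
\end{equation}

Let $N$ be the \emph{size} of $E$, the common rank of $A$ and $B$. Let $r_i$ be the corank of $\varphi$ at $p_i$, which is the number of copies of $T$ in a decomposition near $p_i$. Set
\[
d=\chi(A)+\chi(B),\qquad \delta=\chi(A)-\chi(B),\qquad \epsilon=(2r_i-N)_{i=1}^4\in\Z^4 .
\]
These invariants are additive on exact sequences. As $B(-2)\subset A$ has colength $\sum r_i$,
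\begin{equation}\label{parity}
\delta=\tfrac12\sum_i\epsilon_i,\qquad \delta\equiv d \pmod 2,\qquad \epsilon_i\equiv N \pmod 2 .
\end{equation}
The involution $\tau$ fixes $N$ and $d$ and negates $\epsilon$. The \emph{slope} of $E\neq0$ is $\mu=d/N$, and $\mu(E(1))=\mu(E)+2$. The object $T$ has $d=0$ and $\epsilon=(1,1,1,1)$.

\subsection*{Duality and Riemann--Roch}
Put $\langle E,E'\rangle=\hom(E,E')-\dim\Ext^1(E,E')$.

\begin{lem}\label{RR}
There is a natural isomorphism $\Ext^1(E,E')\cong\Hom(E',\tau E)^*$, and
\[
\langle E,E'\rangle=\tfrac12(Nd'-N'd)+\tfrac14\,\epsilon\cdot\epsilon' .
\]
\end{lem}
\begin{proof}
Locally, the morphisms between any two of $T,\tau T$ form a free module of rank one. Its generator $(u_A,u_B)$ is $(1,1)$ for $T\to T$ and $\tau T\to\tau T$, is $(1,f)$ for $T\to\tau T$, and is $(f,1)$ for $\tau T\to T$.

For local morphisms $u\colon E\to E'$ and $v\colon E'\to\tau E$, the trace of $\varphi v_Au_A\colon A\to A(2)$ is a local section of $\OO(2)$. We claim that $\tr(\varphi v_Au_A)/f$ defines a perfect pairing
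\[
\sHom(E,E')\otimes\sHom(E',\tau E)\to\OO(-2).
\]
The claim is local and compatible with direct sums, so we may take $E,E'\in\{T,\tau T\}$. In all four cases the generators satisfy $\varphi v_Au_A=f$, which proves it. The pairing is natural because the trace is cyclic. Now \eqref{ext} and Serre duality on $\PP^1$ give the isomorphism.

The list of generators also shows that $u\mapsto u_A$ embeds $\sHom(E,E')$ in the bundle $A^\vee\otimes A'$ with colength $\sum_i(N-r_i)r'_i$. Hence
\[
\langle E,E'\rangle=NN'+N\chi(A')-N'\chi(A)-\tfrac14\sum_i(N-\epsilon_i)(N'+\epsilon_i').
\]
Substitute $\chi(A)=\frac12(d+\delta)$ and $\sum_i\epsilon_i=2\delta$, and likewise for $E'$.
\end{proof}

We will regard a class $\xi\in\Ext^1(\tau E,E')$ as a linear form on $\Hom(E',E)$. For $g\colon U\to E$ and $h\colon E'\to V$, naturality says that pulling $\xi$ back along $\tau g$ and pushing it out along $h$ gives the form $w\mapsto\xi(gwh)$ on $\Hom(V,U)$.

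\section{Indecomposable factorizations}\label{indec}
\subsection*{Stable objects and tubes}
By a subobject we mean the first term of a short exact sequence in $\MF$. Call $P\neq0$ \emph{stable} if all its proper non-zero subobjects have slope less than $\mu(P)$. Equivalently, all its proper non-zero quotients have slope greater than $\mu(P)$. Objects of size one are stable, and $\tau$ preserves stability.

\begin{lem}\label{schur}
Let $P,Q$ be stable with $\mu(Q)\geq\mu(P)$. Then any non-zero map $Q\to P$ is an isomorphism. Consequently $\End(P)=k$, and $\epsilon(P)\cdot\epsilon(P)$ is $0$ or $4$.
\end{lem}
\begin{proof}
The image $U$ of the map is a quotient of $Q$. Saturating its two bundles in those of $P$ gives a subobject $\overline U$ of $P$. We have $\mu(Q)\le\mu(U)\le\mu(\overline U)\le\mu(P)$, and equality throughout forces $Q\cong U=\overline U=P$. So $\End(P)$ is a finite dimensional division algebra, hence equal to $k$. Finally $\frac14\epsilon(P)\cdot\epsilon(P)=\langle P,P\rangle$ is a non-negative integer which is at most $\hom(P,P)=1$.
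\end{proof}

\begin{thm}\label{tubes}
For each stable $P$ there are objects $P^{[n]}$, $n\geq1$, with maps $\iota\colon P\to P^{[n]}$, determined by $P^{[1]}=P$, $\iota={\rm id}$, and by non-split exact sequences
\begin{equation}\label{xi}
0\to P\xrightarrow{\ \iota\ }P^{[n+1]}\to\tau P^{[n]}\to0 .
\end{equation}
They have the following properties.
\begin{enumerate}
\item $\Hom(P,P^{[n]})=k\iota$, and $\Hom(Q,P^{[n]})=0$ for all stable $Q\not\cong P$ with $\mu(Q)\geq\mu(P)$.
\item For $m\le n$ there is a map $j\colon P^{[m]}\to P^{[n]}$ with $j\iota=\iota$.
\item The $P^{[n]}$ are indecomposable, and every indecomposable of $\MF$ is isomorphic to $P^{[n]}$ for a unique $n$ and a stable $P$ unique up to isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
For $n=1$, (1) is Lemma \ref{schur}. Suppose that $P^{[n]}$ has been constructed and satisfies (1). Then $\Ext^1(\tau P^{[n]},P)=\Hom(P,P^{[n]})^*$ is spanned by the class $\xi_n$ with $\xi_n(\iota)=1$, and we define \eqref{xi} by this class. The pullback of $\xi_n$ along $\tau\iota$ is non-zero, so $\tau\iota$ does not lift to $P^{[n+1]}$. If $Q$ is stable and $\mu(Q)\ge\mu(P)$, then by (1) any non-zero map $Q\to\tau P^{[n]}$ is an isomorphism $Q\cong\tau P$ followed by $\tau\iota$, so it does not lift either. Hence every map $Q\to P^{[n+1]}$ factors through $P$. This gives (1) for $n+1$.

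For (2), take $j=\iota$ when $m=1$. If $j\colon P^{[m]}\to P^{[n]}$ satisfies $j\iota=\iota$, then
\begin{equation}\label{pull}
(\tau j)^*\xi_n=\xi_m,
\end{equation}
since both forms send $\iota$ to $1$. This yields the required map $P^{[m+1]}\to P^{[n+1]}$.

For (3), note that $\mu(P^{[n]})=\mu(P)$ by \eqref{xi}. Let $E$ be indecomposable; we argue by induction on its size. Among the non-zero subobjects of $E$ of slope at least $\mu(E)$, choose one, $P$, of least size. It is stable. If $P\neq E$, induction applied to the indecomposable summands of $\tau(E/P)$ gives
\[
E/P=\bigoplus_l\tau Q_l^{[n_l]},\qquad Q_l\text{ stable}.
\]
Let $\xi\in\Ext^1(E/P,P)$ be the class of $E$. It cannot vanish on a non-zero direct summand of $E/P$, because that summand would split off from $E$. Therefore $\Hom(P,Q_l^{[n_l]})\neq0$ for each $l$, and by (1) either $Q_l\cong P$ or $\mu(Q_l)>\mu(P)$. Since $\mu(E/P)\le\mu(P)$, all $Q_l$ are isomorphic to $P$. So $\xi=(c_l\xi_{n_l})_l$ with non-zero scalars $c_l$. If there were two summands, say with $n_1\le n_2$, then by \eqref{pull} the class $\xi$ would vanish on the image of the split injection
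\[
(c_2,\,-c_1\tau j)\colon\ \tau P^{[n_1]}\to\tau P^{[n_1]}\oplus\tau P^{[n_2]} .
\]
So there is one summand, and $E\cong P^{[n_1+1]}$.

Conversely, write $P^{[n]}=\bigoplus_lQ_l^{[n_l]}$ as a sum of indecomposables. By (1), either $Q_l\cong P$ or $\mu(Q_l)<\mu(P)$. Comparing slopes, all $Q_l$ are isomorphic to $P$, and $\hom(P,P^{[n]})=1$ leaves room for only one summand. The same argument gives the uniqueness of $P$, and the size then determines $n$.
\end{proof}

By uniqueness of the extensions \eqref{xi}, the construction commutes with $\tau$ and with twists. The next statement serves only to identify the exceptional tables with the Auslander--Reiten components of the residue field.

\begin{prop}\label{AR}
With $P^{[0]}=0$, there are almost split sequences
\[
0\to P^{[n]}\to P^{[n+1]}\oplus\tau P^{[n-1]}\to\tau P^{[n]}\to0 .
\]
So the Auslander--Reiten components of the stable category are the sets $\{P^{[n]},\tau P^{[n]}\}_{n}$, where $n\geq2$ if $P$ is trivial and $n\geq 1$ otherwise.
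\end{prop}
\begin{proof}
Push \eqref{xi} out along $\iota\colon P\to P^{[n]}$. The middle term is the cokernel of $(\iota,-\iota)\colon P\to P^{[n+1]}\oplus P^{[n]}$, which is $P^{[n+1]}\oplus(P^{[n]}/P)$ by Theorem \ref{tubes}(2). The class is the form $c$ on $\End(P^{[n]})$ given by $w\iota=c(w)\iota$. This is an algebra homomorphism from a local algebra onto $k$, so it vanishes on all non-invertible $w$. By naturality, the sequence splits after pushout along any map that is not a split injection, and after pullback along any map that is not a split surjection. It is therefore almost split.

A map between non-trivial indecomposables that factors through a sum of trivial objects lies in the square of the radical. Passing to the stable category thus only deletes the trivial vertices from the Auslander--Reiten quiver.
\end{proof}

\subsection*{Numerical invariants}
From \eqref{xi}, the invariants $N$ and $d$ of $P^{[n]}$ are $n$ times those of $P$, while
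\begin{equation}\label{eps}
\epsilon(P^{[n]})=\epsilon(P)\ \text{ for $n$ odd},\qquad \epsilon(P^{[n]})=0\ \text{ for $n$ even}.
\end{equation}
The vectors in $\Z^4$ with $\epsilon\cdot\epsilon=4$ are $(\pm1,\pm1,\pm1,\pm1)$ and the permutations of $(\pm2,0,0,0)$.

\begin{prop}\label{exist}
Let $N>0$ and $d$ be coprime, and let $\epsilon\in\Z^4$ satisfy $\epsilon\cdot\epsilon=4$ and \eqref{parity}. Then there is a stable object with invariants $(N,d,\epsilon)$.
\end{prop}
\begin{proof}
The numbers $r_i=\frac12(N+\epsilon_i)$ are integers between $0$ and $N$. Take a bundle $A$ of rank $N$ with $\chi(A)=\frac12(d+\delta)$, and let $B(-2)$ be the kernel of a surjection $A\to\bigoplus_ik(p_i)^{r_i}$. This kernel contains $fA(-4)$, so we get a factorization with the given invariants. Among all such factorizations choose $E$ with $\hom(E,E)$ minimal.

Suppose that $E=U\oplus V$ with $U,V\neq0$. If there were a non-split sequence $0\to U\to E'\to V\to0$, then ${\rm id}_U$ would not extend to $E'$, and left exactness would give
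\begin{align*}
\hom(E',E')&\le\hom(E',U)+\hom(E',V)\\
&<\hom(U\oplus V,U)+\hom(U\oplus V,V)=\hom(E,E).
\end{align*}
So $\Ext^1(V,U)=0$, and likewise $\Ext^1(U,V)=0$. All four terms in
\[
1=\langle E,E\rangle=\langle U,U\rangle+\langle V,V\rangle+\langle U,V\rangle+\langle V,U\rangle
\]
are therefore non-negative integers. One of the first two is zero, so $\epsilon(U)=0$ or $\epsilon(V)=0$. Lemma \ref{RR} now gives
\[
\langle U,V\rangle=-\langle V,U\rangle=\tfrac12N(U)N(V)\bigl(\mu(V)-\mu(U)\bigr),
\]
and this number must vanish. Hence $\mu(U)=d/N$ with $0<N(U)<N$, contradicting coprimality. So $E$ is indecomposable, say $E=P^{[n]}$, and $n=1$ because $n$ divides $N$ and $d$.
\end{proof}

\begin{thm}\label{numerical}
Let $N>0$ and $d\equiv\delta\pmod2$. An indecomposable with invariants $(N,d,\delta)$ exists if and only if $|\delta|\le1$, or $|\delta|=2$ and $N$ is odd. When $|\delta|\le1$, it can be chosen as $P^{[n]}$ with $P$ non-trivial.
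\end{thm}
\begin{proof}
By Lemma \ref{schur} and \eqref{eps}, an indecomposable has $\epsilon=0$ or $\epsilon\cdot\epsilon=4$. So $|\delta|\le2$, with equality only for $\epsilon=\pm(1,1,1,1)$, in which case $N$ is odd.

Conversely, write $(N,d)=n(N_0,d_0)$ with $n=\gcd(N,d)$. If $n$ is odd, put $\delta_0=\delta$. If $n$ is even, the hypotheses force $\delta=0$, and we take $\delta_0\in\{0,1\}$. In either case we arrange that $\delta_0\equiv d_0\pmod 2$. For $N_0$ odd, choose $\epsilon\in\{\pm1\}^4$ with $2+\delta_0$ positive entries. For $N_0$ even we have $\delta_0=\pm1$, and we choose $\epsilon=(2\delta_0,0,0,0)$. Proposition \ref{exist} gives a stable $P$ with invariants $(N_0,d_0,\epsilon)$, and $P^{[n]}$ has invariants $(N,d,\delta)$ by \eqref{eps}. Trivial objects have $\delta=\pm2$, which gives the last claim.
\end{proof}

\section{Splitting types of indecomposables}
Each indecomposable has a unique twist with $0\le\mu<2$. The trivial objects in this range are $T$ and $\tau T$.

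\begin{prop}\label{split}
Let $P$ be stable with $0\le\mu(P)<2$, and write $P^{[n]}=(A,B)$.
\begin{enumerate}
\item If $P$ is non-trivial, then
\[
A=\OO^{s}\oplus\OO(-1)^{N-s},\qquad B=\OO^{t}\oplus\OO(-1)^{N-t},
\]
where $s+t=d$ and $s-t=\delta$ are the invariants of $P^{[n]}$.
\item If $P=T$, then
\[
(A,B)=\begin{cases}
\bigl(\OO\oplus\OO(-1)^{n-2}\oplus\OO(-2),\ \ \OO(-1)^n\bigr)&\text{for $n$ even},\\[2pt]
\bigl(\OO\oplus\OO(-1)^{n-1},\ \ \OO(-1)^{n-1}\oplus\OO(-2)\bigr)&\text{for $n$ odd}.
\end{cases}
\]
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{xi}, $A$ and $B$ are iterated extensions of the two bundles of $P$.

(1) Let $Q$ be $P$ or $\tau P$, and let $C$ be its first bundle. By \eqref{rep}, \eqref{ext} and Lemmas \ref{RR} and \ref{schur},
\[
H^0(C(-1))=\Hom(T(1),Q)=0,\qquad H^1(C)=\Hom(Q,\tau T)^*=0.
\]
The same vanishing then holds for $A$ and $B$, so their summands are $\OO$ or $\OO(-1)$. The multiplicities of $\OO$ are $s=\chi(A)$ and $t=\chi(B)$.

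(2) An iterated extension $C$ of copies of $\OO$ and $\OO(-2)$ has $H^0(C(-1))=H^1(C(1))=0$. So its summands are $\OO$, $\OO(-1)$ and $\OO(-2)$, with $h^0(C)$ copies of the first and $h^1(C)$ copies of the last. Theorem \ref{tubes}(1) and \eqref{rep} give $h^0(A)=1$ and $h^0(B)=0$. By \eqref{eps}, $\chi(A)=-\chi(B)$ is $0$ for $n$ even and $1$ for $n$ odd. This determines $h^1(A)$ and $h^1(B)$.
\end{proof}

Following \cite{G}, an indecomposable of the stable category is \emph{of the first kind} if its Auslander--Reiten component contains a shift of a syzygy or cosyzygy of the MCM approximation of $k$. Otherwise it is \emph{of the second kind}. Since $\Omega k$ is the MCM module $\mathfrak m=R_{\geq1}$ and $\Omega^2=(-4)$, the components in question are those of the shifts of $\mathfrak m$ and $\Omega\mathfrak m$.

\begin{lem}\label{kind}
The indecomposables of the first kind are the twists of $T^{[n]}$ and $\tau T^{[n]}$ with $n\geq2$.
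\end{lem}
\begin{proof}
Write $f=Xg+Yh$ with cubic forms $g,h$. The module $\mathfrak m$ is presented by
\[
\varphi=\begin{pmatrix}Y&g\\-X&h\end{pmatrix}\colon\ S(-2)\oplus S(-4)\to S(-1)^2 .
\]
This factorization is indecomposable, since a diagonal form of $\varphi$ would have entries of degrees $1$ and $3$, which cannot generate the ideal $(X,Y)$. It has slope $0$ and $B=\OO\oplus\OO(-2)$, so it is $\tau T^{[2]}$ by Proposition \ref{split}. Now apply Proposition \ref{AR}.
\end{proof}

\section{Betti tables of indecomposable matrix factorizations}
In the tables below, row $j$ lists $\beta_{0,j}$ and $\beta_{1,j+1}$, and entries not displayed are zero.

\begin{cor}\label{first}
Up to grade shift, the indecomposables of the first kind have exactly the following tables:
\begin{align*}
&\betti{}{0&1&0\\ 1&r-1&0\\ 2&1&r+1}
&&\betti{}{0&r+1&1\\ 1&0&r-1\\ 2&0&1}
&&\text{for odd } r>0,\\[6pt]
&\betti{}{0&1&0\\ 1&r&0\\ 2&0&r\\ 3&0&1}
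&&\betti{}{0&r&1\\ 1&1&r\\ 2&0&0\\ 3&0&0}
&&\text{for even } r>0.
\end{align*}
Each table belongs to exactly one indecomposable. Up to shift, the syzygy exchanges the two tables in each line.
\end{cor}
\begin{proof}
By \eqref{betti} and Proposition \ref{split}(2), the tables on the left are those of $T^{[r+1]}$, and those on the right are those of $\tau T^{[r+1]}(1)$. Lemma \ref{kind} shows that the list is complete.

In these tables $A\oplus B$ has two summands whose degrees differ by $2$. By Proposition \ref{split}(1), this never happens for the second kind. Within the first kind, the table determines the size and the slope, hence $n$ and the twist, and $h^0(A)$ distinguishes $T^{[n]}$ from $\tau T^{[n]}$.
\end{proof}

\begin{cor}\label{second}
Up to grade shift, the indecomposables of the second kind have exactly the following tables:
\begin{gather*}
\betti{\mathrm{I}}{0&a&0\\ 1&b&a\\ 2&0&b}\qquad
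\betti{\mathrm{II}}{0&a+1&0\\ 1&b&a\\ 2&0&b+1}\qquad
\betti{\mathrm{III}}{0&a&0\\ 1&b+1&a+1\\ 2&0&b}\\[6pt]
\betti{\mathrm{IV}}{0&a+2&0\\ 1&b&a\\ 2&0&b+2}\qquad
\betti{\mathrm{V}}{0&a&0\\ 1&b+2&a+2\\ 2&0&b}
\end{gather*}
Here $a,b\geq0$, with $b\neq0$ in type {\rm I} and $b-a$ odd in types {\rm IV} and {\rm V}. Up to shift, the syzygy preserves type {\rm I}, exchanges {\rm II} with {\rm III}, and exchanges {\rm IV} with {\rm V}.
\end{cor}
\begin{proof}
By Lemma \ref{kind}, we must consider the $P^{[n]}$ with $P$ non-trivial, and we may assume $0\le\mu<2$. By Proposition \ref{split}(1), the table is
\[
\beta_{0,0}=s,\qquad\beta_{0,1}=N-s,\qquad\beta_{1,2}=t,\qquad\beta_{1,3}=N-t .
\]
Put $a=\min(s,t)$ and $b=N-\max(s,t)$, so that
\[
N=a+b+|\delta|,\qquad d=2a+|\delta|.
\]
The values $\delta=0,1,-1,2,-2$ allowed by Theorem \ref{numerical} give types I--V in this order. The condition $d<2N$ says that $b\neq0$ in type I. The condition that $N$ be odd when $|\delta|=2$ says that $b-a$ is odd in types IV and V.

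Conversely, each listed table gives a triple $(N,d,\delta)$ with $0\le d<2N$, which Theorem \ref{numerical} realizes by some $P^{[n]}$. For $|\delta|\le1$ we may take $P$ non-trivial. For $|\delta|=2$ we have $0<\mu<2$, so $P$ is non-trivial automatically. By Proposition \ref{split}(1), $P^{[n]}$ has the given table. Finally, $\tau$ exchanges $s$ and $t$.
\end{proof}

This proves the theorem stated in the introduction. The finite counts in \cite[Corollary 5.3]{G} follow as well.

\begin{cor}
A table of type {\rm II} or {\rm III} belongs to four indecomposables, a table of type {\rm IV} or {\rm V} to one, and a table of type {\rm I} with $b-a$ odd to six.
\end{cor}
\begin{proof}
In these cases $N$ or $d$ is odd. So any $P^{[n]}$ with the given table has $n$ odd and $\epsilon=\epsilon(P)\neq0$, by \eqref{parity}. Two stable objects with the same slope and the same non-zero $\epsilon$ have Euler form $1$, so they are isomorphic by Lemma \ref{schur}. Thus $\epsilon$ determines $P^{[n]}$. Every $\epsilon$ satisfying $\epsilon\cdot\epsilon=4$ and \eqref{parity} occurs by Proposition \ref{exist}, and the resulting $P$ is non-trivial because $d=0$ forces $\delta=0$ in these tables. There are $\binom{4}{2+\delta}$ such vectors for $N$ odd, and four for $N$ even.
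\end{proof}

\begin{rem}\label{misprint}
The last table of Corollary \ref{first} is printed in \cite[Corollary 5.1]{G} with $\beta_{0,0}=\beta_{1,4}=r$ and $\beta_{0,1}=\beta_{1,3}=1$. These numbers would give $\det\psi$ degree $2$, which is impossible for a matrix of size $r+1\geq3$ without unit entries. The table given here agrees with the cohomology table in \cite[Theorem 4.3]{G} from which the printed one is derived.
\end{rem}

\begin{rem}
The rank and degree attached to the tables in \cite{G} are linear functions of the Betti numbers \cite[Lemma 3.5]{G}. For slopes $0\le\mu<2$ they equal $N-\beta_{0,0}-\beta_{1,2}$ and our $d$, respectively. This gives the values recorded there: $(r,0)$ for $T^{[r+1]}$ and $\tau T^{[r+1]}$, and $(b-a,\,2a+|\delta|)$ for types I--V.
\end{rem}

\end{document}
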